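\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{A vanishing theorem for varieties covered by rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a complex projective manifold with a covering quasi-unsplit family of rational curves, a line bundle has no cohomology if its degree on the curves lies strictly between that of the canonical bundle and zero. No contraction of the family is needed. The proof also works in characteristic $p$ when a certain degree is prime to $p$, and gives Kodaira vanishing in a range for varieties covered by lines.
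\end{abstract}

\maketitle

\section{Introduction}

Vanishing theorems are among the main tools for studying a smooth projective variety $X$ covered by rational curves. Suppose that, over $\mathbb C$, the curves $C$ of a covering family span the extremal ray of a Mori fibration $f:X\to Y$. Relative Kodaira vanishing and duality give $Rf_*L=0$ for every line bundle $L$ with
\begin{equation}\label{window}
K_X\cdot C<L\cdot C<0 .
\end{equation}
Such an $L$ therefore has no cohomology, whatever its degrees on other curves.

This argument has two inputs, and both restrict its scope. The first is the contraction. Bonavero, Casagrande and Druel asked whether a covering quasi-unsplit family always spans an extremal ray. They proved that it does when $X$ is toric, and when the general equivalence class of the family has codimension at most three \cite{BCD}. For covering families of lines, extremality was proved for anticanonical degree at least $(\dim X+2)/2$ in \cite{BSW}, and at least $(\dim X-1)/2$ in \cite{NO}.

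The second input is Kodaira vanishing. It fails in characteristic $p$ \cite{Ra}, even on smooth Fano varieties \cite{LR,To}. The main positive results there assume a lifting modulo $p^2$ \cite{DI} or a Frobenius splitting \cite{MR}, or concern $H^1$ or low dimensions \cite[II.6]{Ko}, \cite{SB}.

Here we obtain the vanishing from the rational curves themselves, using neither input. Following \cite{BCD}, a \emph{covering quasi-unsplit family} is an irreducible closed subset of the Chow variety of $X$ whose members are connected curves with rational components, such that the members cover $X$ and all their components are numerically proportional.

\begin{theo}\label{main1}
Let $X$ be a complex projective manifold, and let $C$ be a member of a covering quasi-unsplit family on $X$. If a line bundle $L$ satisfies \eqref{window}, then $H^i(X,L)=0$ for all $i$.
\end{theo}

Now let the ground field $k$ be algebraically closed, of any characteristic. An \emph{\'etale cylinder} over $X$ is an \'etale morphism
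$$e:\A^1\times F\longrightarrow X,$$
where $F$ is a smooth variety. Its degree is the degree of the extension of function fields. Open embeddings of this form are the cylinders of \cite{KPZ}. In characteristic zero every uniruled $X$ has an \'etale cylinder (Lemma \ref{exist}).

\begin{theo}\label{main2}
Let $f:X\to Y$ be a morphism of projective varieties over $k$, with $X$ smooth. Suppose that $X$ has an \'etale cylinder $e$ whose degree is nonzero in $k$, and that $f$ contracts the curves $e(\A^1\times\{y\})$. If $L$ is numerically equivalent over $Y$ to $tK_X$ for a rational number $0<t<1$, then $R^if_*L=0$ for all $i$.
\end{theo}

For example, let $Y$ be a point and let $X$ be a Fano variety with $-K_X=rH$ that has such a cylinder. Then $H^i(X,\cO_X(-jH))=0$ for all $i$ and all $0<j<r$. Our interest in this theorem is in characteristic $p$, and we claim no novelty for it in characteristic zero.

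For varieties covered by lines the hypothesis becomes explicit. Let $X\subset\PP^N$, and let $V$ be an irreducible component of the variety of lines on $X$, with its reduced structure, whose lines cover $X$. Let $U\to V$ be the universal line. We denote by $\delta(V)$ the Pl\"ucker degree of the generic fibre of $U\to X$. It is the degree of the scheme of lines of $V$ through a general point.

\begin{theo}\label{main3}
Let $X\subset\PP^N$ be a smooth projective variety over $k$, let $V$ be as above, and put $d=-K_X\cdot\ell$ for $\ell\in V$. Suppose that $\delta(V)\neq0$ in $k$. Then for every line bundle $L$ on $X$:
\begin{enumerate}
\item if $-d<L\cdot\ell<0$, then $H^i(X,L)=0$ for all $i$;
\item if $L\cdot\ell<0$, then $H^i(X,L)=0$ for all $i\le d-2$.
\end{enumerate}
\end{theo}

Part (2) includes Kodaira vanishing in degrees at most $d-2$ for the dual of any ample line bundle. If $X$ has dimension $n$ and is cut out by forms of degree at most $m$, the hypothesis holds in every characteristic $p>m^{n-1}$ (Lemma \ref{bezout}). It cannot be removed: for every $p$ there is a smooth Fano variety covered by lines for which (1) fails (Proposition \ref{example}).

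We do not prove Kodaira vanishing in all degrees. We also leave open whether, in Theorem \ref{main3}, it is enough to assume that $U\to X$ is separable.

The proof follows the pattern of the decomposition of the diagonal of Bloch and Srinivas \cite{BS}; see \cite{CR} for correspondences acting on coherent cohomology in characteristic $p$. On the space of pairs of points lying on one curve of the cylinder, we write down a top form with a simple pole along the diagonal. It is a family of genus zero Szeg\H{o} kernels. We show that it has no other pole, and the residue theorem then forces the Serre pairing to vanish. The inequalities $0<t<1$ play the same part as in the theorems of Atiyah--Hirzebruch \cite{AH} and Hattori \cite{Ha} on circle actions. Only valuations are used, so no resolution of singularities is needed.

Section 2 constructs \'etale cylinders and studies their degenerations. Section 3 proves a general vanishing criterion. Section 4 deduces the three theorems and gives the counterexample.

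Throughout, varieties are integral, $X$ is smooth and projective of dimension $n\geq1$, and $\omega_X$ is its canonical line bundle.

\section{\'Etale cylinders}

We first produce \'etale cylinders from rational curves. We then describe the line bundles that are numerically trivial on all degenerations of the curves of a cylinder.

\subsection{Cylinders from standard curves}\label{std}

An immersion $f:\PP^1\to X$ is \emph{standard of type $q$} if its normal bundle is $\cO(1)^{\oplus q}\oplus\cO^{\oplus(n-1-q)}$. This is an open condition on $f$. For such an $f$ we have
$$f^*T_X\cong\cO(2)\oplus\cO(1)^{\oplus q}\oplus\cO^{\oplus(n-1-q)}.$$
We denote by $T^+\subset f^*T_X$ the subbundle $\cO(2)\oplus\cO(1)^{\oplus q}$. The scheme $\Hom(\PP^1,X)$ is smooth of dimension $n+q+2$ at $f$, and evaluation at $\infty\in\PP^1$ is smooth there.

Let $A\subset X$ be a smooth locally closed subscheme of pure codimension $q+1$. Let $M_A$ be the scheme of standard immersions $f$ of type $q$ such that
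\begin{equation}\label{transv}
f(\infty)\in A\qquad\text{and}\qquad T^+|_\infty\oplus T_{f(\infty)}A=T_{f(\infty)}X .
\end{equation}
It is smooth of pure dimension $n+1$. Its tangent space at $f$ consists of the sections of $f^*T_X$ whose value at $\infty$ is tangent to $A$. The group $G=\mathrm{Aut}(\A^1)$ acts on $M_A$, and the tangent space to an orbit is the two-dimensional space $H^0(T_{\PP^1}(-\infty))$.

\begin{lemm}\label{slice}
Let $F\subset M_A$ be a smooth locally closed subvariety of dimension $n-1$ that is transversal to the $G$-orbits at each of its points. Then $e:\A^1\times F\to X$, $e(z,f)=f(z)$, is \'etale.
\end{lemm}

\begin{proof}
Fix $(z,f)$. The values at $z$ of the sections in $H^0(T_{\PP^1}(-\infty))$ span $df(\partial_z)$. By transversality, the image of $de$ at $(z,f)$ is therefore the image of the evaluation map $T_fM_A\to T_{f(z)}X$. It suffices to show that this map is onto.

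The space $T_fM_A$ contains $H^0(T^+(-\infty))$, which generates $T^+|_z$. Next, any section of the trivial bundle $f^*T_X/T^+$ lifts to $f^*T_X$. By \eqref{transv}, we can add a section of $T^+$ to the lift to make its value at $\infty$ tangent to $A$. Thus $T_fM_A$ also surjects onto $(f^*T_X/T^+)|_z$.
\end{proof}

\begin{lemm}\label{exist}
Every standard immersion $f$ belongs to a subvariety $F\subset\Hom(\PP^1,X)$ for which $\A^1\times F\to X$ is an \'etale cylinder. In particular, in characteristic zero every uniruled $X$ has an \'etale cylinder.
\end{lemm}

\begin{proof}
Choose $A$ through $f(\infty)$ satisfying \eqref{transv}. Choose $F\subset M_A$ through $f$, smooth of dimension $n-1$ and transversal to the orbit at $f$. After shrinking $F$, Lemma \ref{slice} applies. In characteristic zero, a smooth projective uniruled variety contains a standard immersion \cite[IV.2]{Ko}.
\end{proof}

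\subsection{Line bundles trivial along a cylinder}

Let $e:\A^1\times F\to X$ be an \'etale cylinder. Put $\kappa=k(F)$, and let $e_\kappa:\A^1_\kappa\to X$ be the restriction of $e$ to the generic fibre. For a projective variety $\bar F$ with function field $\kappa$, let
$$Z\subset X\times\bar F$$
be the closure of the image of $\A^1_\kappa$.

\begin{defi}
A line bundle $M$ on $X$ is \emph{$e$-trivial} if, for some choice of $\bar F$, it has degree zero on every curve in a closed fibre of $Z\to\bar F$.
\end{defi}

An $e$-trivial bundle also has degree zero on the curves in the fibre of $Z\to \bar F$ over any field-valued point. Indeed, such a curve spreads out to a flat family over a $k$-variety, and the degree can be computed on a closed member.

Let $M$ be any line bundle, and let $s$ be a nowhere vanishing section of $e_\kappa^*M$. Let $R\supset k$ be a discrete valuation ring whose fraction field $Q$ contains $\kappa$. An element $c\in Q$ is a $Q$-point of $\A^1_\kappa$. The composite $e_\kappa\circ c$ extends to a morphism $\bar c:\Spec R\to X$. We write $\ord_R s(c)$ for the order of $s(c)$ as a rational section of $\bar c^{\,*}M$.

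\begin{lemm}\label{constant}
If $M$ is $e$-trivial, then $\ord_Rs(c)$ does not depend on $c\in Q$.
\end{lemm}

\begin{proof}
The morphism $e_\kappa$ gives a rational map $\PP^1_R\dashrightarrow X$. After finitely many blow-ups of closed points of the special fibre, we obtain a regular surface $\Sigma\to\Spec R$ and a morphism $h:\Sigma\to X$ \cite[Thm.~9.2.7]{Liu}. The special fibre $\Sigma_0$ is connected.

The inclusion $\kappa\subset Q$ extends to a morphism $\Spec R\to\bar F$, and the induced morphism $\Sigma\to X\times\bar F$ factors through $Z$. Hence $h^*M$ has degree zero on the generic fibre $\PP^1_Q$ and on each component of $\Sigma_0$.

The first fact shows that $s$ has neither a zero nor a pole at $\infty\in\PP^1_Q$, so its divisor is supported on $\Sigma_0$. By the second fact and Zariski's lemma \cite[Thm.~9.1.23]{Liu}, this divisor is $r\Sigma_0$ for some $r\in\QQ$. Each $c\in Q$ extends to a section of $\Sigma\to\Spec R$, along which $\Sigma_0$ pulls back to the reduced closed point. Thus $\ord_Rs(c)=r$.
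\end{proof}

\section{The vanishing criterion}

This section proves the following statement, from which the three theorems will follow.

\begin{prop}\label{criterion}
Let $e$ be an \'etale cylinder over $X$ whose degree $\delta$ is nonzero in $k$. Let $L$ be a line bundle, and suppose that $L^{\otimes b}\otimes\omega_X^{\otimes(-a)}$ is $e$-trivial for some integers $0<a<b$. Then $H^i(X,L)=0$ for all $i$.
\end{prop}

\subsection{The kernel}

Put $t=a/b$. After shrinking $F$, we may assume that $F$ is affine, that it has a nowhere vanishing top form $\eta$, and that $e^*L$ has a nowhere vanishing section $s$. Let $z$ be the coordinate on $\A^1$. Since $e$ is \'etale,
$$\varpi=dz\wedge\eta$$
is a nowhere vanishing section of $e^*\omega_X$.

Let $W_0=\A^2\times F$, with coordinates $z_1,z_2$ on $\A^2$, and let $g_i=e(z_i,\cdot):W_0\to X$. Choose a normal projective variety $W$ that contains $W_0$ as an open subset and to which $g_1$ and $g_2$ extend. For instance, normalize the closure of the graph of $(g_1,g_2)$ over any projective compactification of $W_0$. Let $D\subset W$ be the closure of the divisor $\{z_1=z_2\}$ of $W_0$, and let $\omega_W$ be the sheaf of top forms on $W$ that are regular in codimension one.

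Write $s_i$ and $\varpi_i$ for the pullbacks of $s$ and $\varpi$ under the two projections $W_0\to\A^1\times F$. They are rational sections of $g_i^*L$ and $g_i^*\omega_X$. Put
$$N=g_1^*L\otimes g_2^*(L^{-1}\otimes\omega_X),$$
and define a rational homomorphism $S:N\dashrightarrow\omega_W$ by
$$S(s_1\otimes s_2^{-1}\otimes\varpi_2)=\sigma:=\frac{dz_1\wedge dz_2\wedge\eta}{z_1-z_2}.$$
The argument rests on the two expressions
\begin{equation}\label{two}
\sigma=\dlog(z_1-z_2)\wedge dz_1\wedge\eta=\dlog(z_1-z_2)\wedge dz_2\wedge\eta .
\end{equation}
On $W_0$ the only pole of $S$ is a simple pole along $D$.

\subsection{Regularity at the boundary}

\begin{lemm}\label{regular}
The homomorphism $S$ has no pole along any prime divisor $E\subset W\setminus W_0$.
\end{lemm}

\begin{proof}
Let $R$ be the local ring of $W$ at the generic point of $E$, with valuation $v$ and uniformizer $\tau$. Since $W$ is normal and $k$ is perfect, $W$ and $E$ are smooth at this point. Let $\alpha_i$ and $\beta_i$ be the orders along $E$ of $s_i$ and $\varpi_i$, as sections of $g_i^*L$ and $g_i^*\omega_X$. We must show that $v(\sigma)\ge\alpha_1-\alpha_2+\beta_2$.

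Apply Lemma \ref{constant} to the section $s^b\varpi^{-a}$, with $c=z_1$ and $c=z_2$. It gives $b\alpha_1-a\beta_1=b\alpha_2-a\beta_2$. Hence
\begin{equation}\label{convex}
\alpha_1-\alpha_2+\beta_2=t\beta_1+(1-t)\beta_2 .
\end{equation}

Let $\theta_i$ be a generator of $\omega_X$ at the image under $g_i$ of the generic point of $E$. As rational $n$-forms on $W$, we have $dz_i\wedge\eta=h_i\,g_i^*\theta_i$ with $v(h_i)=\beta_i$. Write $z_1-z_2=u\tau^m$ with $u\in R^\times$. By \eqref{two},
$$\sigma=h_i\Bigl(m\frac{d\tau}{\tau}+\frac{du}{u}\Bigr)\wedge g_i^*\theta_i\qquad(i=1,2).$$
Therefore
\begin{equation}\label{bound}
v(\sigma)\ge\max(\beta_1,\beta_2)-1 .
\end{equation}
Moreover, if $g_i(E)\ne X$, then the $n$-form $g_i^*\theta_i$ restricts to zero on $E$. In that case $d\tau\wedge g_i^*\theta_i$ is divisible by $\tau$, and $v(\sigma)\ge\beta_i$.

Suppose first that $\beta_1\ne\beta_2$. Since $0<t<1$, the integer \eqref{convex} is strictly smaller than $\max(\beta_1,\beta_2)$, and \eqref{bound} gives the required inequality.

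Suppose next that $\beta_1=\beta_2$. It suffices to show that $g_i(E)\neq X$ for at least one $i$. If $g_i(E)=X$, then $v$ is trivial on $g_i^*k(X)$, and hence on its finite extension $\kappa(z_i)$. If this held for both $i$, then $R$ would contain $\kappa[z_1,z_2]$. The centre of $v$ would then lie in $W_0$, contrary to the choice of $E$.
\end{proof}

Let $I_D$ be the ideal sheaf of $D$. By Lemma \ref{regular}, $S$ defines a homomorphism of coherent sheaves
$$S:N\otimes I_D\longrightarrow\omega_W .$$

\subsection{Proof of the criterion}

We use the residue theorem in the following form \cite[Thm.~0.6]{Lip}. A normal projective variety $Y$ of dimension $m$ over $k$ has a trace map $\Tr_Y:H^m(Y,\omega_Y)\to k$. For a smooth closed point $y$, its composite with $H^m_y(\omega_Y)\to H^m(Y,\omega_Y)$ is the residue at $y$. In particular, for local coordinates $y_1,\dots,y_m$ centred at $y$, the generalized fraction
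$$\begin{bmatrix}dy_1\wedge\dots\wedge dy_m\\ y_1,\dots,y_m\end{bmatrix}\in H_y^m(\omega_Y)$$
has trace $1$.

\begin{proof}[Proof of Proposition \ref{criterion}]
The morphisms $g_1$ and $g_2$ have the same restriction $g:D\to X$, and $N|_D=g^*\omega_X$. Let $\partial$ be the connecting homomorphism of the sequence
$$0\longrightarrow N\otimes I_D\longrightarrow N\longrightarrow N|_D\longrightarrow0 .$$
Consider the linear form
$$\lambda:H^n(X,\omega_X)\xrightarrow{g^*}H^n(D,N|_D)\xrightarrow{\ \partial\ }H^{n+1}(W,N\otimes I_D)\xrightarrow{\Tr_W\circ S}k .$$

We claim that $\lambda=\pm\delta\cdot\Tr_X$. The set $D\setminus W_0$ has dimension less than $n$, and $g$ equals $e$ on $D\cap W_0=\A^1\times F$. So for a general point $x\in X$, the fibre $g^{-1}(x)$ consists of $\delta$ points of $W_0$, at which $g$ is \'etale. Let $x_1,\dots,x_n$ be local coordinates centred at $x$, and put $dx=dx_1\wedge\dots\wedge dx_n$. The image $c_x$ of the fraction $[dx/(x_1,\dots,x_n)]$ generates $H^n(X,\omega_X)$ and has trace $1$.

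The class $g^*c_x$ is a sum of local classes, one at each $y\in g^{-1}(x)$. At such a point, $w=z_1-z_2$ and the functions $g_2^*x_j$ are local coordinates on $W$. The section $g^*dx$ of $N|_D$ lifts to the local section $\gamma=s_1\otimes s_2^{-1}\otimes g_2^*dx$ of $N$. By \eqref{two}, $S(w\gamma)=dw\wedge g_2^*dx$. Up to a sign depending only on $n$, the local class at $y$ is therefore sent by $\partial$, and then by $S$, to
$$\begin{bmatrix}w\gamma\\ w,g_2^*x_1,\dots,g_2^*x_n\end{bmatrix}\longmapsto
\begin{bmatrix}dw\wedge g_2^*dx\\ w,g_2^*x_1,\dots,g_2^*x_n\end{bmatrix}.$$
The last class has trace $1$. Summing over $y$ gives $\lambda(c_x)=\pm\delta$, which proves the claim.

Now let $\xi\in H^i(X,L)$ and $\xi'\in H^{n-i}(X,L^{-1}\otimes\omega_X)$. The class $g^*(\xi\cup\xi')$ is the restriction to $D$ of
$$g_1^*\xi\cup g_2^*\xi'\in H^n(W,N),$$
so it is killed by $\partial$. Hence $\delta\cdot\Tr_X(\xi\cup\xi')=0$. Since $\delta\neq0$ in $k$ and $\xi'$ is arbitrary, Serre duality gives $\xi=0$.
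\end{proof}

\section{Covering families}

We apply Proposition \ref{criterion} in the three settings of the introduction, and then show that the hypothesis on the characteristic is needed.

\subsection{Fibrations}

\begin{proof}[Proof of Theorem \ref{main2}]
Write $t=a/b$ with $0<a<b$. The composite $f\circ e$ factors through a morphism $F\to Y$. Choose $\bar F$ so that this extends to a morphism $\bar F\to Y$. Then every fibre of $Z\to\bar F$ lies in a fibre of $f$.

Let $H$ be ample on $Y$, and put $L_m=L\otimes f^*H^{\otimes m}$. The bundle $L_m^{\otimes b}\otimes\omega_X^{\otimes(-a)}$ is $e$-trivial for every $m$, so $H^i(X,L_m)=0$ by Proposition \ref{criterion}. For large $m$, the sheaf $R^if_*L\otimes H^{\otimes m}$ is globally generated, and its space of sections is $H^i(X,L_m)$ by Serre vanishing. Hence $R^if_*L=0$.
\end{proof}

\subsection{Quasi-unsplit families}

In this subsection $k=\mathbb C$, and $V$ is a covering quasi-unsplit family. Let $\Gamma_m\subset X\times X$ be the set of pairs of points joined by a chain of at most $m$ members of $V$. It is closed, because $V$ is projective. The union of the $\Gamma_m$ is an equivalence relation. We need two known facts about it, which are also recalled in \cite{BCD}.
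\begin{enumerate}
\item[(a)] There are a dense open $X_0\subset X$ and a proper surjective morphism $\rho:X_0\to Y_0$ whose fibres are equivalence classes (\cite{Ca}, \cite[IV.4.16]{Ko}).
\item[(b)] Every curve contained in an equivalence class is numerically proportional to the members of $V$ \cite[IV.3.13.3]{Ko}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main1}]
After shrinking $Y_0$, we may assume that $Y_0$ is smooth and affine and that $\rho$ is smooth. A fibre $P$ of $\rho$ is a connected projective manifold covered by rational curves. It therefore contains a standard immersion $f$ \cite[IV.2]{Ko}. The normal bundle of $P$ is trivial, so $f$ is also standard in $X$.

Let $e:\A^1\times F\to X$ be a cylinder through $f$, as in Lemma \ref{exist}. After shrinking $F$, all the complete curves parametrized by $F$ lie in $X_0$. They are contracted by $\rho$, because $Y_0$ is affine. Thus the image of $\A^2\times F\to X\times X$ lies in $\bigcup_m\Gamma_m$. Since $\A^2\times F$ is irreducible and $\mathbb C$ is uncountable, the image lies in a single $\Gamma_m$.

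Choose $\bar F$ so that the rational map from $F$ to the Hilbert scheme of $X$ given by the image curves extends to $\bar F$. Then $Z\to\bar F$ is flat. So is $Z\times_{\bar F}Z\to\bar F$, and hence the generic fibre of $Z\times_{\bar F}Z$ is dense in it. That fibre maps into $\Gamma_m$, so all of $Z\times_{\bar F}Z$ does. In other words, every closed fibre of $Z\to\bar F$ lies in one equivalence class. By (b), every line bundle of degree zero on $C$ is $e$-trivial.

Put $a=-L\cdot C$ and $b=-K_X\cdot C$. Then $0<a<b$ by \eqref{window}, and $L^{\otimes b}\otimes\omega_X^{\otimes(-a)}$ has degree zero on $C$. Proposition \ref{criterion} completes the proof.
\end{proof}

\subsection{Families of lines}

We return to an arbitrary $k$, and use the notation $V$, $U$, $d$ and $\delta(V)$ of the introduction. For $x\in X$, we regard the fibre $U_x$ as a subscheme of the space $\PP^{N-1}$ of lines through $x$. For general $x$ it has pure dimension and degree $\delta(V)$.

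\begin{lemm}\label{lines}
If $\delta(V)\neq0$ in $k$, then $X$ has an \'etale cylinder $e$, of degree nonzero in $k$, such that every line bundle of degree zero on the lines of $V$ is $e$-trivial.
\end{lemm}

\begin{proof}
The generic fibre of $U\to X$ is integral. In characteristic $p$, the common multiplicity of its geometric components is a power of $p$ that divides $\delta(V)$, so it equals $1$. In every characteristic, then, $U\to X$ is smooth on a dense open subset $U^0$.

If $(\ell,x)\in U^0$, the global sections of the normal bundle of $\ell$ generate it at $x$. This bundle is also a subbundle of $\cO(1)^{\oplus(N-1)}$. Hence $\ell$ is standard of type $q=d-2$. The scheme of lines on $X$ is smooth of dimension $n-1+q$ at any standard line of type $q$, so a general $U_x$ has dimension $q$.

Let $x$ be general, so that $U^0\cap U_x$ is dense in $U_x$. Let $\Lambda\subset\PP^N$ be a general linear subspace of codimension $q+1$. It does not contain $x$, and its projection from $x$ is a general linear subspace of codimension $q$ in $\PP^{N-1}$. By Bertini's theorem:
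\begin{enumerate}
\item[$(*)$] the projection of $\Lambda$ meets $U_x$ transversally, in exactly $\delta(V)$ points, all of which lie in $U^0$.
\end{enumerate}
The pairs $(x,\Lambda)$ satisfying $(*)$ form a dense constructible set. We may therefore fix $\Lambda$ so that $(*)$ holds for general $x$. Let $A\subset X\cap\Lambda$ be the locus where $X$ and $\Lambda$ meet transversally.

Let $\ell$ be one of the lines in $(*)$, and let $y=\ell\cap\Lambda$. The cone over $U_x$ with vertex $x$ lies in $X$ and is smooth at $y$. Its tangent space at $y$ consists of the values at $y$ of the sections of $T_X|_\ell$ that vanish at $x$, so it equals $T^+|_y$. By $(*)$, this space is complementary to $T_y\Lambda$ in $T_y\PP^N$. Hence $y\in A$ and $T^+|_y\oplus T_yA=T_yX$.

Let $F'\subset U$ be the scheme of all pairs $(\ell,y)$ such that $\ell$ is standard, $y\in A$, and $T^+|_y\oplus T_yA=T_yX$. It is smooth of pure dimension $n-1$. The parametrizations of $\ell$ that send $\infty$ to $y$ form an open subset of $M_A$, which is a $G$-torsor over $F'$. Since $G=\mathbb G_a\rtimes\mathbb G_m$, this torsor is Zariski locally trivial. By Lemma \ref{slice}, a section over a dense open subset of each component $F'_j$ of $F'$ gives an \'etale cylinder $e_j$. Counting preimages of a general $x$, we find
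$$\sum_j\deg e_j=\delta(V).$$
So some $\deg e_j$ is nonzero in $k$. For this cylinder, take $\bar F$ to be the closure of $F_j'$ in $U$. Each closed fibre of $Z\to\bar F$ is then contained in a line of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Part (1) follows from Lemma \ref{lines} and Proposition \ref{criterion}, with $a=-L\cdot\ell$ and $b=d$.

By Serre duality, part (2) says that $H^j(X,M)=0$ whenever $M\cdot\ell>-d$ and $j\ge n-d+2$. We argue by induction on $M\cdot\ell$. If $M\cdot\ell<0$, this follows from (1). Let $M\cdot\ell\ge0$, and choose $n+1$ linear forms with no common zero on $X$. Their Koszul complex shows that $H^j(X,M)=0$, provided that
$$H^{j+c-1}(X,M(-c))=0\qquad\text{for }1\le c\le n+1 .$$
If $c\geq d$, this group vanishes because $j+c-1>n$. If $c<d$, then $-d<M(-c)\cdot\ell<M\cdot\ell$, and it vanishes by induction.
\end{proof}

\begin{lemm}\label{bezout}
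If $X$ is cut out as a scheme by forms of degree at most $m$, then $\delta(V)\le m^{n-1}$.
\end{lemm}

\begin{proof}
The scheme $B_x$ of all lines on $X$ through $x$ is cut out in $\PP(T_xX)=\PP^{n-1}$ by forms of degree at most $m$. It contains $U_x$ as a closed subscheme. Since $V$ is a component of the variety of lines, for general $x$ every component of $U_x$ is a component of $B_x$. Let $c$ be their common codimension. Then $c$ general forms of degree $m$ vanishing on $B_x$ define a scheme that contains $U_x$ and has the components of $U_x$ among its own. The refined B\'ezout theorem \cite[Thm.~12.3]{Fu} gives $\delta(V)\le m^c\le m^{n-1}$.
\end{proof}

\subsection{A counterexample in each characteristic}

The varieties below are homogeneous spaces with non-reduced stabilizers. Such spaces were used to violate Kodaira vanishing in \cite{LR,To}.

\begin{prop}\label{example}
In every characteristic $p>0$ there are a smooth Fano variety $X\subset\PP^N$, a covering component $V$ of its variety of lines, and a line bundle $L$, such that $K_X\cdot\ell<L\cdot\ell<0$ for $\ell\in V$ and $\chi(X,L)\ne0$.
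\end{prop}

\begin{proof}
Let $m\geq p$. Let $\mathrm{Gr}$ be the Grassmannian of planes in $k^{m+2}$, with tautological subbundle $\mathcal S$ and quotient bundle $\mathcal Q$. Let $\Fr$ denote the map that raises coordinates to the $p$-th power. Put
$$X=\{(\Pi,[u])\in \mathrm{Gr}\times\PP^{m+1}\mid u\in\Fr(\Pi)\},$$
embedded by $\cO(1,1)$. This is the $\PP^1$-bundle of lines in $\Fr^*\mathcal S$. So $X$ is smooth of dimension $2m+1$, with $\omega_X=\cO(p-m-2,-2)$. In particular $X$ is Fano.

Let $f:X\to\PP^{m+1}$ be the projection, and let $P'$ be its fibre over $[\Fr(v)]$. The reduced scheme of $P'$ is $P=\{\Pi\mid v\in\Pi\}\cong\PP^m$, and $P'$ is defined in $\mathrm{Gr}$ by the $p$-th powers of local equations of $P$. All fibres have dimension $m$, so $f$ is flat. The lines in the reduced fibres form a covering component $V$ of the variety of lines, with
$$K_X\cdot\ell=p-m-2\le-2 .$$

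The graded algebra of $\cO_{P'}$ along $P$ is the symmetric algebra of the conormal bundle $\mathcal Q^\vee|_P$, modulo $p$-th powers. This construction is multiplicative on exact sequences in $K$-theory, and sends a line bundle $M$ to $1+M+\dots+M^{p-1}$. The bundle $\mathcal Q^\vee|_P$ is the kernel of $\cO^{\oplus(m+1)}\to\cO(1)$. Writing $h=[\cO(1)]$, the class of the graded algebra is therefore
$$\frac{p^{m+1}}{1+h+\dots+h^{p-1}}\in K_0(\PP^m)\otimes\QQ=\QQ[h]/(h-1)^{m+1}.$$
For every integer $j$ we have $\chi(\PP^m,\cO(j))=\Res_{h=1}h^{j+m}(h-1)^{-m-1}dh$. Hence
$$\chi(P',\cO(-1,0))=p^{m+1}\Res_{h=1}\frac{h^{m-1}\,dh}{(h-1)^m(h^p-1)}
=-p^m\sum_{\zeta}(1-\zeta)^{-m},$$
where $\zeta$ runs over the complex $p$-th roots of unity other than $1$. The second equality is the residue theorem, since the form has no pole at $0$ or $\infty$.

The $p-1$ numbers $(1-\zeta)^{-1}$ are distinct and nonzero. By the Vandermonde determinant, the sum is nonzero for some $m$ with $p\le m\le2p-2$. Fix such an $m$. Then $\chi(X,\cO(-1,j))$ is a polynomial in $j$, in which the coefficient of $j^{m+1}$ is $\chi(P',\cO(-1,0))/(m+1)!\ne0$. The bundle $L=\cO(-1,j)$ has degree $-1$ on $\ell$, and for large $j$ it has the required properties.
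\end{proof}

For $p=2$ one can take $m=2$. Then $X$ is a fivefold and $\chi(P',\cO(-1,0))=-1$.

\end{document}
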